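# The depth law for deformation stability of the wavelet scattering transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the deformation stability of Mallat's scattering transform depends on the depth $m$ of the network. For deformations of class $C^\alpha$, $\alpha>1$, the optimal constant is of order $\sqrt m$. For Lipschitz or $C^1$ deformations it is of order $m$, up to logarithms. At infinite depth, the $L^2$ estimate proposed by Nicola and Trapasso is false. In fact every deformation that does not preserve volume, however small and smooth, moves the features of some unit signal by at least 1. For smooth deformations, stability at infinite depth is restored by half a logarithmic derivative of the signal, and the exponent $1/2$ is sharp. The results hold in every dimension and need no admissibility condition.

## 1. Introduction

### Setting

Signals are real functions in $L^2(\mathbb R^d)$, and $\|\cdot\|$ is the norm of $L^2$, $\ell^2$ or $\ell^2(L^2)$. Fix filters $\phi,\psi^1,\dots,\psi^r\in C^2$ with the following properties.

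- They and their derivatives of order at most 2 are $O((1+|x|)^{-d-3})$.
- Each $\hat\psi^i$ is real with $\hat\psi^i(0)=0$, and $\hat\phi$ is real and even with $\hat\phi(0)=1$.
- $\hat\phi(\xi)^2+\sum_{j\ge1}\Psi(2^{-j}\xi)=1$, where $\Psi(\xi)=\frac12\sum_i\big(\hat\psi^i(\xi)^2+\hat\psi^i(-\xi)^2\big)$.

This covers the scattering filters of Mallat [1], as formulated in [3]. Constants $c,C>0$ depend only on $d$ and the filters unless indicated.

For a *letter* $\lambda=(j,i)$ put $|\lambda|=2^j$, $\psi_\lambda=2^{jd}\psi^i(2^j\cdot)$ and $W_\lambda f=f*\psi_\lambda$. A *path* $p$ is a finite word in these letters, of length $|p|$. Put $U[\emptyset]f=f$ and $U[p\lambda]f=|W_\lambda U[p]f|$. For $J\in\mathbb Z$ and $0\le m\le\infty$, using only letters with $|\lambda|>2^{-J}$, define
$$U_kf=(U[p]f)_{|p|=k},\qquad S_J^mf=\big(U[p]f*2^{-Jd}\phi(2^{-J}\cdot)\big)_{|p|\le m}.$$
A *deformation* is a bounded map $\tau:\mathbb R^d\to\mathbb R^d$ with $\operatorname{Lip}\tau\le\frac12$. It acts by $L_\tau f(x)=f(x-\tau(x))$.

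### Previous results

Nicola and Trapasso [2] bound $\|L_\tau f-f\|$ for irregular $\tau$ and signals of limited resolution. Such bounds pass to every Lipschitz network. The deeper question is how much stability the scattering architecture itself provides. Mallat [1, Theorem 2.12] for $\alpha=2$, and Nicola and Trapasso [3] for $1<\alpha<2$, proved
$$\|S_J^mL_\tau f-S_J^mf\|\le C_\alpha\Big(2^{-J}\|\tau\|_\infty+\|D\tau\|_\infty\max\Big\{1,\log\frac{\operatorname{osc}\tau}{\|D\tau\|_\infty}\Big\}+|D\tau|_{C^{\alpha-1}}\Big)\sum_{k\le m}\|U_kf\|. \tag{1.1}$$
On $L^2$ this gives a constant linear in $m$. For $m=\infty$ the sum diverges on a dense set of signals [7].

The paper [3] also shows instability for $\alpha<1$ and leaves the Lipschitz case open. It proposes the estimate
$$\|S_J^\infty L_\tau f-S_J^\infty f\|\le C\,(2^{-J}\|\tau\|_\infty+\operatorname{Lip}\tau)\,\|f\|. \tag{1.2}$$
Assuming an energy decay bound, it proves (1.2) with a loss $(1+2^JR)^\varepsilon$ for signals of bandwidth $R$.

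Recently, Getter and Trapasso [4] used commutators with Lipschitz transport fields to find the Sobolev thresholds for planar wave-packet scattering. Chung [5] applied the $T(1)$ theorem to the deformation defect of a dyadic shift network. Our Theorem 2(a) uses the same classical circle of ideas. The main contributions here are the square-root law and the lower bounds.

### New results

**Theorem 1 (no $L^2$ stability at infinite depth).** *Let $\tau$ be any deformation such that $\mathrm{id}-\tau$ does not preserve Lebesgue measure. There is $f\in C_c^\infty$ with $\|f\|=1$ and*
$$\|S_J^\infty L_\tau f-S_J^\infty f\|\ge1\qquad\text{for all }J\ge0.$$

So (1.2) is false, and it remains false with any other norm of $\tau$ and any modulus of continuity.

**Theorem 2 (the Lipschitz endpoint).**

*(a) For every deformation $\tau$ and all $J,m,f$,*
$$\|S_J^mL_\tau f-S_J^mf\|\le C\,(2^{-J}\|\tau\|_\infty+\operatorname{Lip}\tau)\sum_{k\le m}\|U_kf\|.$$
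*The sum is at most $(m+1)\|f\|$. It is at most $C\log(e+2^JR)\|f\|$ if $\hat f$ is supported in $\{|\xi|\le R\}$.*

*(b) For every large finite $m$ there are a deformation $\tau\in C_c^\infty$ and a signal $f$ with*
$$\|S_0^mL_\tau f-S_0^mf\|\ge \frac{c\,m}{(\log m)^6}\,\|\tau\|_{C^1}\|f\|>0.$$

Put $\omega(\tau,t)=\sup_{|h|\le t}\|\tau(\cdot+h)-2\tau+\tau(\cdot-h)\|_\infty$ and
$$K_J(\tau)=2^{-J}\|\tau\|_\infty+\sum_{l>-J}2^l\omega(\tau,2^{-l}),\qquad \|f\|_{J,s}=\big\|\log^s(e+2^J|\xi|)\,\hat f\big\|.$$
Thus $K_J$ is the $B^1_{\infty,1}$ norm at scale $2^J$. It is bounded by $C_\alpha$ times the bracket in (1.1), because $\omega(\tau,t)\le2\min\{\operatorname{osc}\tau,\ t\|D\tau\|_\infty,\ t^\alpha|D\tau|_{C^{\alpha-1}}\}$.

**Theorem 3 (the square-root law).**

*(a) For every deformation $\tau$ and all $J,m,f$,*
$$\|S_J^mL_\tau f-S_J^mf\|\le C\,K_J(\tau)\min\big\{\sqrt{m+1}\,\|f\|,\ \|f\|_{J,1/2}\big\}.$$

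*(b) Fix $\tau_0\in C_c^\infty$ with $\tau_0(x)=x$ for $|x|\le1$. For every small $\varepsilon>0$ there is a unit signal $f$ of bandwidth at most $\exp(C\varepsilon^{-2}\log\frac1\varepsilon)$ such that*
$$\|S_0^mL_{\varepsilon\tau_0}f-S_0^mf\|\ge1\qquad\text{for all }m\ge C\varepsilon^{-2}.$$

By (b), the norm $\|f\|_{J,1/2}$ in (a) cannot be replaced by $\|f\|_{J,s}$ for any $s<\frac12$.

Let $\Gamma_\alpha(m)$ be the best constant in $\|S_0^mL_\tau f-S_0^mf\|\le\Gamma\|\tau\|_{C^\alpha}\|f\|$, over all deformations and signals. Theorems 2 and 3 give, for large $m$,
$$\Gamma_\alpha(m)\asymp_\alpha\sqrt m\quad(\alpha>1),\qquad\qquad \frac{c\,m}{(\log m)^6}\le\Gamma_1(m)\le Cm.$$
We do not know whether the logarithmic gap can be closed.

The proofs use an energy decay theorem of independent interest.

**Theorem 4.** *For $J=0$, $\ \|U_kf\|\le Ce^{-ck}\|f\|_{H^{1/2}}$.*

Exponential decay was known in dimension one [6] and for certain band-limited wavelets [7]. For general filter banks, Getter [8] proved energy conservation and a polynomial rate.

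## 2. Preliminaries

Dilating by $2^J$ reduces everything to $J=0$, and we drop the index $J$. Write $S=S^\infty$, $\Lambda=\{\lambda:|\lambda|>1\}$ and $\Lambda^+=\Lambda\cup\{0\}$. Put $\psi_0=\phi$ and $Af=W_0f=f*\phi$. Then $W=(W_\lambda)_{\lambda\in\Lambda^+}$ is an isometry on real $L^2$, so
$$\|S^{k-1}f-S^{k-1}g\|^2+\|U_kf-U_kg\|^2\le\|f-g\|^2, \tag{2.1}$$
with equality if $g=0$. The assumptions give $\hat\phi(\xi)^2=\sum_{j\le0}\Psi(2^{-j}\xi)$ for $\xi\ne0$, and
$$|\hat\psi^i(\xi)|\le C\min(|\xi|,|\xi|^{-2}),\qquad|\hat\phi(\xi)|\le C|\xi|^{-2},\qquad\sum_{\lambda\in\Lambda^+}|\nabla\hat\psi_\lambda(\xi)|^2\le C|\xi|^{-2}. \tag{2.2}$$

We also need periodic signals. For $\xi\ne0$ let $\mathrm{Per}(\xi)$ be the space of functions $h=\sum_{n\in\mathbb Z}c_ne^{in\xi\cdot x}$, with norm $\|h\|_*^2=\sum|c_n|^2$ and mean $\langle h\rangle=c_0$. For real $h$ and paths $q$ with letters of **all** scales $j\in\mathbb Z$, put
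$$\sigma_h(q)=\langle U[q]h\rangle,\qquad E_k(h)=\sum_{|q|=k}\|U[q]h\|_*^2.$$
The analogue of (2.1) holds with the mean in place of $A$. Translating $h$ does not change $\sigma_h$. Replacing $h$ by $h(2^n\cdot)$ only shifts the scales of all letters by $n$.

## 3. Energy decay

The starting point, as in [1, 6, 8], is that the modulus increases autocorrelations.

**Proof of Theorem 4.** Let $\rho_g(z)=\operatorname{Re}\langle g,g(\cdot-z)\rangle$. For a real even multiplier $b$ write $[b]_g=\langle b(D)g,g\rangle$. This equals $\int\check b\,\rho_g$ when $\check b\in L^1$. Put
$$\mathcal E(g)=\int\frac{\rho_g(0)-\rho_g(z)}{|z|^{d+1}}\,dz=c_d\,[\,|\xi|\,]_g .$$
Let $u_p=U[p]f$. Since $\rho_{|g|}\ge\rho_g$, the integrand in
$$\gamma_{p\lambda}:=\mathcal E(W_\lambda u_p)-\mathcal E(u_{p\lambda})=\int\frac{\rho_{u_{p\lambda}}(z)-\rho_{W_\lambda u_p}(z)}{|z|^{d+1}}\,dz$$
is nonnegative. Also $\sum_\lambda\mathcal E(W_\lambda u_p)\le\mathcal E(u_p)$. Telescoping gives $\sum_{p\ne\emptyset}\gamma_p\le\mathcal E(f)$.

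Write $b_j=2^jb(2^{-j}\cdot)$. If $\check b=O((1+|z|)^{-d-1})$, then $|\check b_j(z)|\le C_b|z|^{-d-1}$ for all $j$. Hence for $j\ge1$,
$$[(b\Psi)_j]_{u_p}=\sum_{|\lambda|=2^j}[b_j]_{W_\lambda u_p}\le\sum_{|\lambda|=2^j}\big([b_j]_{u_{p\lambda}}+C_b\gamma_{p\lambda}\big). \tag{3.1}$$

Take $n=d+1$ and $a(\xi)=e^{-|\xi|^2}-\delta^{-d}e^{-|\xi|^2/\delta^2}$ with $0<\delta<1$. Then $\check a\le0$, so $[a_j]_u\le0$ whenever $u\ge0$. Apply (3.1) successively with $b=a\Psi^{n-1},\dots,a\Psi,a$. This gives
$$[(a\Psi^n)_j]_{u_p}\le C_\delta\sum_q\gamma_{pq}, \tag{3.2}$$
where $q$ runs over the paths of length $1,\dots,n$ all of whose letters have scale $j$.

For $\xi\neq0$, the function $\sum_{j\in\mathbb Z}(e^{-|\cdot|^2}\Psi^n)_j(\xi)$ is continuous and positive, and it doubles when $\xi$ doubles. So it is comparable to $|\xi|$. Its terms with $j\le0$ sum to at most $\hat\phi(\xi)^2$. Since $\Psi\le C|\xi|^2$, the second Gaussian contributes at most $C\delta^{2n-1-d}|\xi|$. Fixing $\delta$ small, we obtain
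$$\sum_{j\in\mathbb Z}(a\Psi^n)_j\ge c|\xi|,\qquad\sum_{j\ge1}(a\Psi^n)_j\ge c|\xi|-\hat\phi^2. \tag{3.3}$$

Sum (3.2) over $j\ge1$ and then over $p$. Each $\gamma_{p'}$ occurs at most $n$ times, so
$$c\sum_p\mathcal E(u_p)\le C\mathcal E(f)+\sum_p\|Au_p\|^2\le C\|f\|_{H^{1/2}}^2.$$
Since $1\le\hat\phi^2+C|\xi|$, the numbers $N_k=\sum_{|p|=k}\|u_p\|^2_{H^{1/2}}$ satisfy $\sum_kN_k\le CN_0$. Applying this to each $u_p$ with $|p|=k$ gives $\sum_{l\ge k}N_l\le CN_k$. The tails $\sum_{l\ge k}N_l$ therefore decay geometrically. ∎

**Consequences.** Let $\Phi$ and $\Phi^{-1}$ be 3-Lipschitz. Composition with $\Phi$ is bounded on $L^2$ and on $H^1$. Split $f$ at frequency $e^{ck}$, with a smaller $c$, and use (2.1) and Theorem 4. This gives
$$\|U_k(f\circ\Phi)\|\le C\|\hat f\,1_{|\xi|>e^{ck}}\|+Ce^{-ck}\|f\|.$$
It follows that $\|Sf\|=\|f\|$, that $\sum_k\|U_kf\|\le C\log(e+R)\|f\|$ for bandwidth $R$, and that
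$$\sum_k\|U_k(f\circ\Phi)\|^2\le C\|f\|_{0,1/2}^2. \tag{3.4}$$

The same proof works in $\mathrm{Per}(\xi)$, with means in place of integrals in $x$, all $j\in\mathbb Z$, and the first inequality of (3.3). It gives $\sum_{|q|=k}\mathcal E(U[q]h)\le Ce^{-ck}\mathcal E(h)$. Since $\|u-\langle u\rangle\|_*^2\le C\mathcal E(u)/|\xi|$, we get $E_{k+1}(h)\le Ce^{-ck}\sum|n||c_n|^2$. Truncating the Fourier series as above, we conclude that, uniformly in $\xi$,
$$\text{if }|c_n|\le\frac{K}{1+|n|}\text{ for all }n,\quad\text{then}\quad\sum_{|q|\ge k}\sigma_h(q)^2=E_k(h)\le CK^2e^{-ck}. \tag{3.5}$$

## 4. Upper bounds

We use the $T(1)$ theorem for square functions [9, 10] in the following form. Suppose the kernels $k_j$ of operators $\Theta_j$ satisfy
$$|k_j(x,y)|+2^{-j}|\nabla_yk_j(x,y)|\le2^{jd}(1+2^j|x-y|)^{-d-1},$$
and that $\sum_{2^{-j}\le\operatorname{side}Q}\int_Q|\Theta_j1|^2\le|Q|$ for all cubes $Q$. Then $\sum_j\|\Theta_ju\|^2\le C\|u\|^2$.

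**Lemma 5.** *Let $X=b\cdot\nabla$ with $b$ bounded and Lipschitz. For $u\in H^1$,*
$$\sum_{\lambda\in\Lambda^+}\|[W_\lambda,X]u\|^2\le C(\operatorname{Lip}b)^2\|u\|^2.$$

*Proof.* Assume $\operatorname{Lip}b\le1$. Integration by parts gives
$$[W_\lambda,X]u=\Theta_\lambda u-W_\lambda(u\operatorname{div}b),\qquad\Theta_\lambda u(x)=\int\nabla\psi_\lambda(x-y)\cdot(b(y)-b(x))\,u(y)\,dy. \tag{4.1}$$
The terms $W_\lambda(u\operatorname{div}b)$ are controlled because $W$ is an isometry. The kernels of $\Theta_\lambda$ satisfy the required bounds up to a constant, and $\Theta_\lambda1=\psi_\lambda*\operatorname{div}b$.

For the cube condition, split $\operatorname{div}b$ into its parts inside and outside $3Q$. The first contributes at most $C|Q|$, again because $W$ is an isometry. The second contributes $O((|\lambda|\operatorname{side}Q)^{-3})$ to $\Theta_\lambda1$ on $Q$, which is square summable. ∎

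Given $\tau$ and $f\in C_c^\infty$, define for $0\le t\le1$
$$\Phi_t=\mathrm{id}-t\tau,\qquad b_t=\tau\circ\Phi_t^{-1},\qquad g_t=f\circ\Phi_1\circ\Phi_t^{-1}. \tag{4.2}$$
Then $g_0=L_\tau f$, $g_1=f$, $\partial_tg_t=b_t\cdot\nabla g_t$, and $\operatorname{Lip}b_t\le2\operatorname{Lip}\tau\le1$.

**Proof of Theorem 2(a).** The curve $(Wg_t)\circ\Phi_t$ joins $WL_\tau f$ to $L_\tau Wf$. Its derivative is $([W,b_t\cdot\nabla]g_t)\circ\Phi_t$. By Lemma 5 and density, $\|[W,L_\tau]\|\le C\operatorname{Lip}\tau$.

Put $e_k=U_kL_\tau f-L_\tau U_kf$ and $o_k=AU_kL_\tau f-L_\tau AU_kf$. Since $L_\tau$ commutes with the modulus,
$$\|(o_k,e_{k+1})\|\le\|We_k+[W,L_\tau]U_kf\|\le\|e_k\|+C\operatorname{Lip}\tau\,\|U_kf\|.$$
By induction, $\|(o_0,\dots,o_k,e_{k+1})\|\le C\operatorname{Lip}\tau\sum_{l\le k}\|U_lf\|$. Finally,
$$\|L_\tau AU_kf-AU_kf\|\le C\|\tau\|_\infty\|\nabla AU_kf\|\le C\|\tau\|_\infty\|U_kf\|.$$
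Adding the two estimates proves the inequality. The bounds on the sum follow from (2.1) and Section 3. ∎

### The square-root law

For smoother fields we show that the errors made in different layers add in squares. This rests on a cancellation analogous to the one that separates $\sqrt m$ from $m$ scaling in quantum channel estimation [11].

Fix a finite $m$ and $f\in H^1$, and let $u_p=U[p]f$. For real $v\in L^2$ define
$$v_\emptyset=v,\qquad v_{p\lambda}=\operatorname{Re}\big(\overline{\operatorname{sgn}(W_\lambda u_p)}\;W_\lambda v_p\big),\qquad S'(f)v=(Av_p)_{|p|\le m},$$
with $\operatorname{sgn}0=0$. Then $S'(f)$ is a linear contraction.

**Proposition 6.** *Let $\mu\ge1$ be a power of 2, and let $b$ be a bounded real field with spectrum in $\{|\xi|\le2\mu\}$. Then*
$$\|S'(f)(b\cdot\nabla f)\|\le C\mu\|b\|_\infty\Big(\sum_{k\le m}\|U_kf\|^2\Big)^{1/2}.$$

*Proof.* Normalize $\mu\|b\|_\infty=1$. By Bernstein's inequality, $\|Db\|_\infty\le C$ and $\|D^2b\|_\infty\le C\mu$. Put $X=b\cdot\nabla$, $C_\lambda=[W_\lambda,X]$ and $v=Xf$.

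Let $\theta_0=1$ and $\theta_\lambda=\min(1,\mu^2/|\lambda|^2)$. For real $w$,
$$Q(w):=\sum_{\lambda\in\Lambda^+}\theta_\lambda\|W_\lambda w\|^2\asymp\int\frac{|\hat w(\xi)|^2}{1+|\xi|^2/\mu^2}\,d\xi. \tag{4.3}$$
The upper bound follows from (2.2). For the lower bound, the multiplier of $Q$ is at least $\mu^24^{-j}\hat\phi(2^{-j}\xi)^2$ whenever $2^j\ge\mu$; choose $2^j$ to be a large multiple of $\mu+|\xi|$. Since $Xu=\operatorname{div}(bu)-u\operatorname{div}b$, (4.3) gives
$$Q(Xu)\le C\|u\|^2. \tag{4.4}$$

*Step 1: cancellation.* We claim that for real $w\in L^2$ and $u\in H^1$,
$$\Big|\operatorname{Re}\sum_{\lambda\in\Lambda^+}\langle W_\lambda w,C_\lambda u\rangle\Big|\le C\,Q(w)^{1/2}\|u\|. \tag{4.5}$$
Expand $b(x)$ about $y$ in (4.1). This gives $C_\lambda=M_\lambda+R_\lambda$, where
$$\widehat{M_\lambda u}(\xi)=\sum_{i,k}\xi_i\,\partial_k\hat\psi_\lambda(\xi)\,\widehat{u\,\partial_kb_i}(\xi).$$
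For $\lambda\in\Lambda$, the remainder satisfies $\|R_\lambda\|\le C\mu\int|z|^2|\nabla\psi_\lambda(z)|\,dz\le C\mu/|\lambda|$.

Because $\hat\psi_\lambda$ is real, $\operatorname{Re}\sum_\lambda\langle W_\lambda w,M_\lambda u\rangle$ is a constant multiple of
$$\sum_{i,k}\int\xi_i\,\partial_k\Big(\sum_{\lambda\in\Lambda^+}\hat\psi_\lambda^2\Big)\operatorname{Re}\big(\hat w\,\overline{\widehat{u\,\partial_kb_i}}\big)\,d\xi.$$
The last factor is even, $\xi_i\partial_k$ preserves parity, and the even part of $\sum\hat\psi_\lambda^2$ equals 1. So this expression vanishes.

By Lemma 5 and (2.2), $\sum\|R_\lambda u\|^2\le C\|u\|^2$. Hence the remainders with $\theta_\lambda=1$ contribute at most $CQ(w)^{1/2}\|u\|$.

For the other remainders, let $w^{(l)}$ be the part of $w$ with frequencies in $2^{l-1}\mu<|\xi|\le2^l\mu$, or in $|\xi|\le\mu$ if $l=0$. Let $u^{(l)}$ be the part of $u$ with frequencies within $3\mu$ of that set. The operator $R_\lambda$ moves frequencies by at most $2\mu$. So by (2.2) these remainders contribute at most
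$$C\sum_{l\ge0}\sum_{j\ge1}2^{-j}\min(1,4^{j-l})\|w^{(l)}\|\|u^{(l)}\|\le C\sum_l2^{-l}\|w^{(l)}\|\|u^{(l)}\|\le CQ(w)^{1/2}\|u\|.$$
This proves (4.5).

*Step 2: a dissipative inequality.* Put $w_p=v_p-Xu_p$, so that $w_\emptyset=0$. The chain rule for the modulus in $H^1$ gives $|w_{p\lambda}|\le|y_\lambda|$, where $y_\lambda=W_\lambda w_p+C_\lambda u_p$. By (4.5) and Lemma 5,
$$\sum_{\Lambda^+}\|y_\lambda\|^2\le\|w_p\|^2+\tfrac14Q(w_p)+C\|u_p\|^2,\qquad\sum_{\Lambda^+}\theta_\lambda\|y_\lambda\|^2\ge\tfrac12Q(w_p)-C\|u_p\|^2.$$
Subtracting,
$$\sum_{\lambda\in\Lambda}(1-\theta_\lambda)\|w_{p\lambda}\|^2+\tfrac14Q(w_p)\le\|w_p\|^2+C\|u_p\|^2.$$
Let $\pi_p$ be the product of $1-\theta_\lambda$ over the letters of $p$. Multiply by $\pi_p$, sum over $|p|\le m$ and telescope. Together with (4.4), this gives
$$\sum_{|p|\le m}\pi_pQ(v_p)\le C\sum_{|p|\le m}\|u_p\|^2. \tag{4.6}$$

*Step 3: stopping.* Let $Y_p=\sum_{|pq|\le m}\|Av_{pq}\|^2$, the sum being over $q$. Then $Y_{p\lambda}\le\|v_{p\lambda}\|^2\le\|W_\lambda v_p\|^2$. For $|p|\le m$ it follows that
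$$Y_p=\|Av_p\|^2+\sum_\lambda Y_{p\lambda}\le Q(v_p)+\sum_\lambda(1-\theta_\lambda)Y_{p\lambda}.$$
Iterating, $\|S'(f)v\|^2=Y_\emptyset\le\sum_{|p|\le m}\pi_pQ(v_p)$. Now apply (4.6). ∎

**Proof of Theorem 3(a).** By density and monotone convergence, we may assume $f\in C_c^\infty$ and $m<\infty$. Use the notation (4.2). The curve $g_t$ is Lipschitz in $L^2$, so the chain rule for the modulus gives
$$\|S^mL_\tau f-S^mf\|\le\int_0^1\|S'(g_t)(b_t\cdot\nabla g_t)\|\,dt.$$

Take a Littlewood–Paley decomposition $b_t=\sum_{l\ge0}b_{t,l}$ with real even Schwartz kernels, where $b_{t,l}$ has spectrum in $\{|\xi|\le2^{l+1}\}$. The series converges uniformly. For $l\ge1$ the kernels have mean zero, so $\|b_{t,l}\|_\infty\le C\omega(b_t,2^{-l})$. By Proposition 6, the integrand is at most
$$CK_0(b_t)\Big(\sum_{k\le m}\|U_kg_t\|^2\Big)^{1/2}.$$
By (2.1) and (3.4), the last factor is at most $C\min\{\sqrt{m+1}\|f\|,\|f\|_{0,1/2}\}$.

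It remains to check that $K_0(b_t)\le CK_0(\tau)$. Given $y$ and $h$, write $y=\Phi_t(x)$ and $y+h=\Phi_t(x+k)$, so that $|k|\le2|h|$. Let $\Delta=\tau(x+k)-2\tau(x)+\tau(x-k)$. Then $\Phi_t(x-k)=y-h-t\Delta$. Since $\operatorname{Lip}b_t\le1$,
$$|b_t(y+h)-2b_t(y)+b_t(y-h)|\le2|\Delta|.$$
Thus $\omega(b_t,s)\le2\omega(\tau,2s)\le8\omega(\tau,s)$. ∎

## 5. Scattering factorizes over separated scales

Let $\kappa\ge1$ and $0<\delta<1$. Call a letter *high* if $|\lambda|>\kappa$ and *low* otherwise. The index $0$ counts as low. For real $g\in L^2$, call $(g,\xi)$ *$(\kappa,\delta)$-separated* if $|\xi|\ge\kappa/\delta$ and every real $h\in\mathrm{Per}(\xi)$ satisfies $\|gh\|\le2\|g\|\|h\|_*$ and
$$\sum_{\lambda\in\Lambda^+\text{ low}}\|W_\lambda(gh)-\langle h\rangle W_\lambda g\|^2+\sum_{\lambda\text{ high}}\|W_\lambda(gh)-g\,W_\lambda h\|^2\le\delta^2\|g\|^2\|h\|_*^2. \tag{5.1}$$

**Lemma 7.** *There is $C_0$ such that $(g,\xi)$ is $(\kappa,\delta)$-separated whenever $\kappa\ge C_0R/\delta$ and $|\xi|\ge C_0\kappa/\delta$, in each of the following cases:*

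*(i) $R\ge1$ and $\hat g$ is supported in $\{|\omega|\le R\}$;*

*(ii) $g$ is the indicator of a box and $R=R(g,\delta)$ is large enough.*

*Proof.* (i) The functions $ge^{in\xi\cdot x}$ have disjoint spectra. So $\|gh\|=\|g\|\|h\|_*$, and it suffices to check (5.1) for $h=e^{in\xi\cdot x}$. Assume $\|g\|=1$ and use (2.2). For $n=0$ the first sum vanishes and the second is at most $C(R/\kappa)^2$. For $n\ne0$ the first is at most $C(\kappa/|\xi|)^4$ and the second is at most $C(R/|\xi|)^2$.

(ii) Averaging over one period gives
$$\|eh\|^2\le\|h\|_*^2\int\sup_{|y|\le2\pi/|\xi|}|e(x+y)|^2\,dx.$$
The integral is the squared amalgam norm of [2]. It tends to $\|e\|^2$ as $|\xi|\to\infty$ if $e$ is bounded, rapidly decreasing and continuous almost everywhere.

Apply this to $e=g$, and to $e=g-g'$ where $g'$ is a real band-limited Schwartz function close to $g$ in $L^2$. For large $|\xi|$, the left side of (5.1) with $g-g'$ in place of $g$ is at most $C\|g-g'\|^2\|h\|_*^2$. Now apply (i) to $g'$, with $\delta/4$ in place of $\delta$. ∎

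Consider finite sums $f=\sum_ig_ih_i$ in which the $g_i\ge0$ have disjoint supports up to null sets, $0\le h_i\in\mathrm{Per}(\xi_i)$, and each $(g_i,\xi_i)$ is $(\kappa,\delta)$-separated. Put
$$f^{[q]}=\sum_i\sigma_{h_i}(q)\,g_i,\qquad M(f)=\sum_i\|g_i\|\sum_{k\ge0}E_k(h_i)^{1/2}.$$
Write $D_m(f,f')=\|S^mf-S^mf'\|$, with $S^m=0$ for $m<0$.

**Lemma 8.** *For two such sums $f,f'$ with the same $\kappa$ and $\delta$, and for every $m\le\infty$,*
$$\Big|D_m(f,f')-\Big(\sum_qD_{m-|q|}(f^{[q]},f'^{[q]})^2\Big)^{1/2}\Big|\le C\delta\,(M(f)+M(f')).$$

*Proof.* We may assume the right side is finite. Every path with letters in $\Lambda$ factors uniquely as $qp$, where $q$ has only high letters and $p$ is empty or starts with a low letter. Let $S^{\rm lo}g$ be the part of $Sg$ indexed by such $p$.

For high $q$, put $f_q=\sum_ig_iU[q]h_i$. By positivity and disjointness, $f_{q\lambda}=|\sum_ig_iW_\lambda U[q]h_i|$. Since $Sg=(Ag,(S|W_\lambda g|)_\lambda)$, (2.1) and (5.1) give
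$$\big\|Sf_q-\big(S^{\rm lo}f^{[q]},(Sf_{q\lambda})_{\lambda\text{ high}}\big)\big\|\le\delta\sum_i\|g_i\|\,\|U[q]h_i\|_*.$$
Make this replacement for all high $q$ of length $0,1,2,\dots$ in turn. The total error is at most $\delta M(f)$. The remaining family $(Sf_q)_{|q|=k}$ has norm at most $2\sum_i\|g_i\|E_k(h_i)^{1/2}$, which tends to 0. So $Sf$, indexed by pairs $(q,p)$, is within $\delta M(f)$ of $(S^{\rm lo}f^{[q]})_{q\text{ high}}$.

Extend this last family by zero. It is then within $C\delta M(f)$ of $(Sf^{[q]})_{\text{all }q}$, for two reasons.

- By (5.1) with $h=1$, $\|Sf^{[q]}-S^{\rm lo}f^{[q]}\|\le\delta\sum_i\sigma_{h_i}(q)\|g_i\|$.
- The paths containing a low letter have total $\sigma_{h_i}^2$-mass at most $\sum_q\sum_{|\lambda|\le\kappa}\|W_\lambda U[q]h_i\|_*^2\le C\delta^4\sum_kE_k(h_i)$, by (2.2).

Do the same for $f'$, subtract, and restrict to $|q|+|p|\le m$. ∎

## 6. Proofs of Theorems 1 and 3(b)

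The examples are Riesz products. Fix $\xi\ne0$ and a matrix $B$ with $\|B-I\|\le\frac12$. Let
$$h(x)=\sqrt{2/3}\,(1+\cos\xi\cdot x),\qquad h'=h\circ B.$$
By (3.5), $\sigma_h$ and $\sigma_{h'}$ are nonnegative unit vectors. The paths that are empty or start with a letter $|\lambda|\le1$ have $\sigma_h^2$-mass $\frac23+\frac13\hat\phi(\xi)^2$. The same holds for $h'$ with $B^T\xi$ in place of $\xi$. These two masses differ by at most $2\|\sigma_h-\sigma_{h'}\|$, so
$$\varrho:=\langle\sigma_h,\sigma_{h'}\rangle\le1-\tfrac1{72}\big(\hat\phi(\xi)^2-\hat\phi(B^T\xi)^2\big)^2. \tag{6.1}$$

Fix a Schwartz function $g_0\ge0$ of norm 1 with spectrum in the unit ball. For integers $a\ge0$ and $n,N\ge1$, put
$$g=2^{ad/2}g_0(2^a\cdot),\qquad f=g\prod_{k=1}^Nh(2^{a+kn}\cdot).$$
Put also $g'=(\det B)^{1/2}g\circ B$ and $f'=(\det B)^{1/2}f\circ B$.

For large $n$, Lemma 7(i) applies to each factor and the product preceding it, with $\delta=C_\xi2^{-n/2}$. All the partial products have norm 1. Apply Lemma 8 $N$ times, removing the finest factor first. By homogeneity, and because $\sigma_h$ and $\sigma_{h'}$ are unit vectors, each step costs at most $C\delta$.

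Write $\sigma=\sigma_h^{\otimes N}$ and $\sigma'=\sigma_{h'}^{\otimes N}$, and let $|\mathbf q|$ be the total length of $\mathbf q=(q_1,\dots,q_N)$. Expanding $\sum_{\mathbf q}D_{m-|\mathbf q|}(\sigma(\mathbf q)g,\sigma'(\mathbf q)g')^2$, we obtain
$$D_m(f,f')\ge\Big(\sum_{\mathbf q}\sigma(\mathbf q)^2\|S^{m-|\mathbf q|}g\|^2+\sum_{\mathbf q}\sigma'(\mathbf q)^2\|S^{m-|\mathbf q|}g'\|^2-2\varrho^N\Big)_+^{1/2}-C_\xi N2^{-n/2}. \tag{6.2}$$
The same bound holds if $f$ and $f'$ are translated independently.

**Proof of Theorem 1.** The map $\Phi=\mathrm{id}-\tau$ is differentiable at some $x_0$ where $B=D\Phi(x_0)$ has $\det B\ne1$. Then $\int\hat\phi(B^T\xi)^2d\xi\ne\int\hat\phi(\xi)^2d\xi$. So by (6.1), $\varrho<1$ for some $\xi\neq0$.

For $m=\infty$, both sums in (6.2) equal 1. Choose $N$ large and then $n$ large. Then $\langle Sf,Sf'\rangle\le\frac14(\det B)^{-1/2}$, and therefore
$$\|S(f\circ B)-Sf\|^2\ge1+\frac1{2\det B}.$$
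This holds for all $a$ and all independent translates. It also holds for every $S_J^\infty$ with $J\ge0$, since changing $J$ amounts to replacing $a$ by $a+J$.

Let $\tilde f=f(\cdot-\Phi(x_0))$. As $a\to\infty$, the maps $y\mapsto2^a(\Phi(x_0+2^{-a}y)-\Phi(x_0))$ converge pointwise to $y\mapsto By$, and they have modulus at least $|y|/2$. By dominated convergence,
$$\|L_\tau\tilde f-f(B(\cdot-x_0))\|\to0.$$
So $\inf_{J\ge0}\|S_J^\infty L_\tau\tilde f-S_J^\infty\tilde f\|>1$ for large $a$. Finally, approximate $\tilde f$ by a unit vector in $C_c^\infty$ and use (2.1). ∎

**Proof of Theorem 3(b).** Take $B=(1-\varepsilon)I$. Since $\hat\phi(0)=1$ and $\hat\phi$ decays, there is $\xi$ with $\xi\cdot\nabla(\hat\phi^2)(\xi)\ne0$. For this $\xi$, (6.1) gives $\varrho\le1-c\varepsilon^2$. Take $N\asymp\varepsilon^{-2}$ with $\varrho^N\le0.01$, and $n\asymp\log N$ so that the last term of (6.2) is at most $0.1$.

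Disjointness of spectra gives $\||x|f\|=\||x|g\|\le C2^{-a}$. Also $L_{\varepsilon\tau_0}f=f\circ B$ on the unit ball. Hence
$$\|L_{\varepsilon\tau_0}f-f'\|\le C2^{-a}+C\varepsilon\le0.1$$
for a fixed large $a$ and all small $\varepsilon$.

By (3.5), $|\mathbf q|$ has mean at most $CN$ under both $\sigma^2$ and $\sigma'^2$. Let $m\ge C'N$ with $C'$ large. By Markov's inequality and Theorem 4, both sums in (6.2) then exceed $0.95$. Therefore
$$D_m(f,L_{\varepsilon\tau_0}f)\ge\sqrt{1.88}-0.2>1.$$
The bandwidth of $f$ is at most $C2^{a+Nn}$. ∎

## 7. Proof of Theorem 2(b)

We embed a finite model in the scattering transform and make its errors add coherently. Index the coordinates of $\mathbb R^2$ by $s=\pm1$, and put
$$\mathsf H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \mathsf H_k=I^{\otimes k}\otimes\mathsf H^{\otimes(N-k)},\qquad\mathbf Y=\sum_{k=1}^NY^{(k)}.$$
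A superscript $(k)$ means that the matrix acts on the $k$-th factor of $(\mathbb R^2)^{\otimes N}$. Moduli, squares, negative parts and inequalities of tensors are taken entrywise.

### Step 1. A Cantor construction

Let $0\le\varepsilon\le\frac16$ and $p_s=(1+s\varepsilon)/2$, and take integers $0<n_1<\dots<n_{2N}$. The only *tooth* of generation 0 is $[0,1]$. Generation $k$ is obtained from generation $k-1$ as follows.

1. Cut each tooth into intervals of length $2^{-n_{2k-1}}$. Cut each of these into a left *block* of sign $+$ and a right block of sign $-$, in proportions $p_+$ and $p_-$.
2. Cut each block of sign $s$ into intervals of length $(1+s\varepsilon)2^{-n_{2k}}$. The initial segment of length $2^{-n_{2k}-1}$ of each is a new tooth. The rest is a *gap*.

A tooth of generation $N$ has an address $(s_1,\dots,s_N)$, the signs of the blocks containing it. The teeth with a given address have total length $4^{-N}$.

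For $F\in(\mathbb R^2)^{\otimes N}$, let $f^\varepsilon(x)=2^N|F(s_1,\dots,s_N)|$ if $x\in[0,1]^d$ and $x_1$ lies in a tooth with that address. Let $f^\varepsilon=0$ elsewhere. Then $\|f^\varepsilon\|=\|F\|$.

The number and order of the teeth and gaps do not depend on $\varepsilon$, and neither do the lengths of the teeth. The lengths of the gaps change by factors $1\pm2\varepsilon$. Matching the final teeth and all the gaps affinely in $x_1$, we get
$$f^\varepsilon=L_\tau f^0\qquad\text{with}\qquad\|\tau\|_\infty\le3\varepsilon,\quad\operatorname{Lip}\tau\le3\varepsilon. \tag{7.1}$$

Let $\chi_s$ be the indicator of $\{x_1\in[0,\frac12)+(1+s\varepsilon)\mathbb Z\}$. Let $r_\varepsilon$ be the 1-periodic function of $x_1$ equal to $\sqrt{p_-/p_+}$ on $[0,p_+)$ and to $-\sqrt{p_+/p_-}$ on $[p_+,1)$. By (3.5),
$$\alpha_s^\varepsilon=2\sqrt{p_s}\,\sigma_{\chi_s}\qquad\text{and}\qquad\beta^\varepsilon=\sigma_{r_\varepsilon}$$
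are nonnegative unit vectors with exponential tails in the path length, uniformly in $\varepsilon$. Moreover $\beta^\varepsilon(\emptyset)=0$. So
$$V_\varepsilon e_s=\alpha_s^\varepsilon\otimes\big(\sqrt{p_s}\,\delta_\emptyset+s\sqrt{p_{-s}}\,\beta^\varepsilon\big)$$
defines an isometry from $\mathbb R^2$ into $\ell^2$ of the set of pairs of paths. Define
$$F_N=|F|,\qquad F_{k-1}=|V_\varepsilon^{(k)}F_k|,\qquad\mathcal S_\varepsilon F=F_0.$$
The entries of $\mathcal S_\varepsilon F$ are indexed by $N$-tuples $\mathbf q$ of pairs of paths, of total length $|\mathbf q|$. We claim that
$$\lim_{n_1\to\infty}\cdots\lim_{n_{2N}\to\infty}D_m(f^\varepsilon,f^0)^2=\sum_{|\mathbf q|\le m}\big|\mathcal S_\varepsilon F(\mathbf q)-\mathcal S_0F(\mathbf q)\big|^2\,\big\|S^{m-|\mathbf q|}1_{[0,1]^d}\big\|^2. \tag{7.2}$$

To see this, first let $n_{2N}\to\infty$. Apply Lemmas 7(ii) and 8, with the $g_i$ the indicators of the boxes over the last blocks. The resulting function $f^{[q]}$ takes the value $y_s=2^N|F|(\cdot,s)\,\sigma_{\chi_s}(q)$ on blocks of sign $s$.

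On a tooth of generation $N-1$, this function is a translate of
$$p_+y_++p_-y_-+\sqrt{p_+p_-}\,(y_+-y_-)\,r_\varepsilon(2^{n_{2N-1}}\cdot).$$
Let $n_{2N-1}\to\infty$ and apply the lemmas again. Wavelets annihilate constants, so the path $q'$ leaves on that tooth the value
$$(p_+y_++p_-y_-)\,\delta_\emptyset(q')+\sqrt{p_+p_-}\,|y_+-y_-|\,\beta^\varepsilon(q')=2^{N-1}F_{N-1}(\cdot,(q,q')).$$
This is the same construction with $N-1$ generations, so (7.2) follows by induction. The limits pass through the sums by dominated convergence, because the norms of all these functions are independent of the $n_i$.

We record two further facts. The last factor in (7.2) is at least $\|A1_{[0,1]^d}\|^2>0$. Also, each step in the definition of $\mathcal S_\varepsilon$ preserves the norm for every fixed value of the earlier labels, so the exponential tails give
$$\|1_{|\mathbf q|>m}\,\mathcal S_\varepsilon F\|\le CNe^{-cm/N}\|F\|. \tag{7.3}$$

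### Step 2. One generation acts as a small rotation

Take $N=1$, $F=e_s$ and $m\asymp\log\frac1\varepsilon$. Theorem 2(a) and (7.1)–(7.3) give
$$\big\||V_\varepsilon e_s|-|V_0e_s|\big\|\le C\varepsilon\log\tfrac1\varepsilon.$$
The inner product of these two unit vectors is $\langle\alpha_s^\varepsilon,\alpha^0\rangle\big(\sqrt{p_s}+\sqrt{p_{-s}}\langle\beta^\varepsilon,\beta^0\rangle\big)/\sqrt2$, where $\alpha^0=\alpha_+^0=\alpha_-^0$. Hence both $\langle\alpha_s^\varepsilon,\alpha^0\rangle$ and $\langle\beta^\varepsilon,\beta^0\rangle$ equal $1-O(\varepsilon^2\log^2\frac1\varepsilon)$. Computing the four entries of $V_\varepsilon^*V_0$ now gives
$$T:=V_\varepsilon^*V_0=I+\tfrac\varepsilon2Y+O\big(\varepsilon^2\log^2\tfrac1\varepsilon\big). \tag{7.4}$$

### Step 3. Removing the moduli

Define
$$\nu_T(G)=\sum_{k=0}^N\big\|\big((T^{\otimes k}\otimes\mathsf H^{\otimes(N-k)})G\big)_-\big\|,$$
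and define $\nu_I$ in the same way with $I$ in place of $T$. The map $V_0$ is $\mathsf H$ followed by an isometry that sends $e_\pm$ to disjointly supported nonnegative vectors. So $\mathsf H$ may be replaced by $V_0$ in these definitions.

Let $G_k=(T^{\otimes k}\otimes V_0^{\otimes(N-k)})G$, so that $V_\varepsilon^{(k)*}G_{k-1}=G_k$. For real vectors, $\langle|x|,y\rangle\ge\langle x,y\rangle-2\|x\|\|y_-\|$. Therefore
$$\langle F_{k-1},G_{k-1}\rangle\ge\langle F_k,G_k\rangle-2\|F\|\|(G_{k-1})_-\|,$$
and $\langle F_N,G_N\rangle\ge\langle F,G_N\rangle-2\|F\|\|(G_N)_-\|$.

Similarly, $\||x|-y\|\le\|x-y\|+2\|y_-\|$ gives $\|\mathcal S_0F-V_0^{\otimes N}F\|\le2\nu_I(F)$. Pairing $\mathcal S_\varepsilon F-\mathcal S_0F$ with $G_0$, we obtain, for all real $F$ and $G$,
$$\|\mathcal S_\varepsilon F-\mathcal S_0F\|\,\|G\|\ge\langle F,(T^{\otimes N}-I)G\rangle-2\|F\|\nu_T(G)-2\|G\|\nu_I(F). \tag{7.5}$$

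### Step 4. Tensors that are almost positive in all $N+1$ bases

We need $F$ and $G$ with negligible negative parts and with $\langle F,\mathbf YG\rangle$ nearly of order $N\|F\|\|G\|$. The weights below are adapted from the binary tree mechanism of differential privacy [12, 13].

Let $N=2^\ell$ with $\ell$ large, and put $\varepsilon=N^{-2}$, $M=2\ell^2$ and $\gamma=\ell^{-6}/100$. Let $v(\varphi)=(\cos\varphi,\sin\varphi)$, so that $\mathsf Hv(\varphi)=v(\frac\pi4-\varphi)$. Let $\mathcal I$ be the set of the $2N-1$ dyadic subintervals of $\{1,\dots,N\}$. For $a\in\mathbb N_0^{\mathcal I}$ put
$$\varphi_l(a)=\frac\pi8-\gamma\sum_{I\ni l}a_I,\qquad w(a)=\exp\Big(-\frac1\ell\sum_Ia_I\Big),$$
and define
$$P_n=\sum_{a\in\{0,\dots,n\}^{\mathcal I}}w(a)\bigotimes_{l=1}^Nv(\varphi_l(a)),\qquad P=P_{M+1}.$$
All angles occurring in $P$ lie in $[\frac\pi8-\Delta,\frac\pi8]$, where $\Delta=6\gamma\ell^3$ satisfies $\Delta^2\le\gamma/2$. So every term of every $\mathsf H_kP$ is positive.

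The sum of the terms of $P$ with $a_I=M+1$ is $e^{-(M+1)/\ell}$ times a rotation of the sum of the terms with $a_I=0$. By positivity, $\|P\|\le\|P_M\|+2Ne^{-2\ell}\|P\|$. Rescale $w$ by a constant so that $\|P\|=1$. Then $\frac12\le\|P_M\|\le1$.

For two angles $\varphi,\varphi'$ in the above range, let $t=\sin(\varphi+\varphi'-2\gamma)$. Then
$$y^2:=\sin2\varphi\sin2\varphi'-t^2=\sin2\gamma\,\sin(2\varphi+2\varphi'-2\gamma)-\sin^2(\varphi-\varphi')\ge\gamma.$$
Take $y>0$. We can choose $z=z(\varphi,\varphi')\in\mathbb C^2$ with
$$|z_+|^2=\cos\varphi\cos\varphi',\qquad|z_-|^2=\sin\varphi\sin\varphi',\qquad2\bar z_+z_-=t+iy.$$
Then $|(\mathsf Hz)_\pm|^2=\frac12(\cos(\varphi-\varphi')\pm t)$. With entrywise products in the first two identities, this gives
$$|z|^2=v(\varphi)\,v(\varphi'),\qquad|\mathsf Hz|^2=\big(\mathsf Hv(\varphi-\gamma)\big)\big(\mathsf Hv(\varphi'-\gamma)\big),\qquad\bar z\cdot Yz=iy,\qquad\|z\|\le1. \tag{7.6}$$

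For $a,a'\in\{0,\dots,M\}^{\mathcal I}$ put
$$Z_{a,a'}=\sqrt{w(a)w(a')}\,\bigotimes_lz(\varphi_l(a),\varphi_l(a')).$$
Then $\sum\|Z_{a,a'}\|^2=\|P_M\|^2$.

The set $\{k+1,\dots,N\}$ is a disjoint union of at most $\ell$ dyadic intervals. Let $b_k\in\{0,1\}^{\mathcal I}$ be the indicator of this family. Adding $b_k$ to $a$ lowers $\varphi_l$ by $\gamma$ exactly when $l>k$, and $w(a)\le e\,w(a+b_k)$. So (7.6) yields the key entrywise bound
$$\sum_{a,a'}|\mathsf H_kZ_{a,a'}|^2=\Big(\sum_aw(a)\,\mathsf H_k\bigotimes_lv(\varphi_l(a+b_k))\Big)^2\le e^2(\mathsf H_kP)^2\qquad(0\le k\le N). \tag{7.7}$$

Let $Z=\sum\pm Z_{a,a'}$ with independent uniform random signs, and put
$$F=\ell P+\operatorname{Re}Z,\qquad G=\ell P+\operatorname{Im}Z.$$
Then $\mathbb E\|F\|^2$ and $\mathbb E\|G\|^2$ are at most $\ell^2+1$. Since $\mathbf Y$ is antisymmetric, (7.6) gives
$$\mathbb E\langle F,\mathbf YG\rangle=\tfrac12\sum_{a,a'}\operatorname{Im}\big(\bar Z_{a,a'}\cdot\mathbf YZ_{a,a'}\big)\ge\tfrac18N\sqrt\gamma. \tag{7.8}$$

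The two entries of each $z$, and of each $v(\varphi)$, have comparable moduli. Hence $|Tz|\le(1+C\varepsilon)|z|$ and $Tv(\varphi)\ge(1-C\varepsilon)v(\varphi)$. Note that $(1\pm C\varepsilon)^N\to1$.

Consider an entry of $(T^{\otimes k}\otimes\mathsf H^{\otimes(N-k)})G$, and let $x>0$ be the corresponding entry of $\mathsf H_kP$. By (7.7), the entry is a constant that is at least $\ell x/2$, plus a Rademacher sum of variance at most $Cx^2$. By Hoeffding's inequality, its negative part has second moment at most $Ce^{-c\ell^2}x^2$. The same applies to the entries of $\mathsf H_kF$. Since the numbers $x^2$ sum to 1 for each $k$,
$$\mathbb E\,\nu_T(G)^2+\mathbb E\,\nu_I(F)^2\le CN^2e^{-c\ell^2}\le N^{-10}. \tag{7.9}$$

### Step 5. Conclusion

By (7.4), $T^{\otimes N}-I=\frac\varepsilon2\mathbf Y+O(N^{-2})$ in operator norm. Take expectations in (7.5) and use (7.8) and (7.9):
$$\mathbb E\big(\|\mathcal S_\varepsilon F-\mathcal S_0F\|\,\|G\|\big)\ge\frac{\sqrt\gamma}{16N}-\frac{C\ell^2}{N^2}\ge\frac{c}{\ell^3N}.$$
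Since $\mathbb E\|F\|\|G\|\le\ell^2+1$, some realization of $F$ satisfies
$$\|\mathcal S_\varepsilon F-\mathcal S_0F\|>\frac{c}{\ell^5N}\|F\|=\frac{cN}{\ell^5}\,\varepsilon\,\|F\|.$$

If $m\ge C_1N\ell$ with $C_1$ large, the tails (7.3) are at most $N^{-3}\|F\|$. Then (7.1) and (7.2) show that, for suitable $n_1,\dots,n_{2N}$,
$$\|S^mL_\tau f^0-S^mf^0\|>c\,N\ell^{-5}\,\varepsilon\,\|f^0\|.$$
Given a large $m$, take the largest $\ell$ with $C_12^\ell\ell\le m$. Then $N\ell^{-5}\ge c\,m(\log m)^{-6}$.

It remains to make $\tau$ smooth and compactly supported. It already vanishes for $x_1\notin[0,1]$. Multiply it by a cutoff in $(x_2,\dots,x_d)$ equal to 1 on $[0,1]^{d-1}$, which does not change $L_\tau f^0$. Then mollify. The resulting fields lie in $C_c^\infty$, have $C^1$ norm at most $C\varepsilon$, and converge uniformly. So the deformed signals converge in $L^2$, and by (2.1) the strict inequality persists. ∎
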